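\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defi}[lemma]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Quasi-Spherical Foliations]{On Quasi-Spherical Foliations of Negatively Curved Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every complete, simply connected, asymptotically hyperbolic three-manifold of negative sectional curvature is foliated, away from one point, by spheres of constant Gauss curvature. Thus Bartnik's quasi-spherical coordinates exist globally for all these metrics, with no assumption of symmetry or of closeness to a model. We also show that a round sphere in such a manifold need not be a leaf of any foliation of this kind. The proof rests on a positivity theorem for the lapse equation, whose coefficients may be far from isotropic on a small set.
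\end{abstract}
\maketitle

\section{Introduction}
An embedded surface in a Riemannian $3$-manifold $(M,g)$ is called a \emph{round sphere of radius $r$} if its induced metric is isometric to $r^2\sigma$, where $\sigma$ is the metric of the unit sphere $S^2$. A smooth foliation $\{\Sigma_r\}$ by round spheres, with the radius $r$ as a transverse coordinate, is called \emph{quasi-spherical}. If the leaves are identified with $S^2$ by isometries, the metric takes the form
\begin{equation}\label{QS}
g=u^2dr^2+r^2\sigma_{ab}\,(dy^a+\beta^a dr)(dy^b+\beta^b dr),
\end{equation}
with a lapse $u>0$ and a shift $\beta$. Bartnik \cite{B93} introduced these metrics and showed that, for mean convex leaves, prescribing their scalar curvature amounts to solving a parabolic equation for $u$. Variants of his construction underlie the positivity theorems for quasi-local mass of Shi and Tam \cite{ST} and, in the hyperbolic setting, of Wang and Yau \cite{WY}.

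The form \eqref{QS} contains three free functions, which is the right number for a general $3$-metric. This leads to the question of which metrics can be written in this way, that is, whether \eqref{QS} is a choice of coordinates or only an ansatz. Bartnik stated the question for the null version of the gauge in \cite{B97}, where he gave evidence from the linearized equations under a bound on the shear.

We answer the question for a large class of metrics. Let $G=Ric-\frac12R_g\,g$ be the Einstein tensor. For a unit vector $v$, the sectional curvature of $v^\perp$ is $-G(v,v)$. So $g$ has negative sectional curvature if and only if $G>0$, and $g$ is hyperbolic if and only if $G=g$. Fix $o\in M$ and let $\varrho$ be the distance from $o$. We say that $(M,g)$ is \emph{asymptotically hyperbolic} (AH) if it is smooth and complete and, for some $\tau>1$,
\begin{equation}\label{AH}
|G-g|+|\nabla G|=O(e^{-\tau\varrho}),\qquad \sup_M|\nabla^kG|<\infty\quad\text{for all }k.
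\end{equation}
For example, a conformally compact metric which equals $x^{-2}(dx^2+h_x)$ near infinity, with $h_x$ smooth up to $x=0$ and $\partial_xh_x|_{x=0}=0$, is AH with $\tau=2$.

Several related existence results are known. A single round sphere is a solution of Weyl's embedding problem in $(M,g)$, which has been studied by Pogorelov \cite{Po}, Labourie \cite{L89}, Li and Wang \cite{LW} and Lu \cite{Lu}. These works do not show that spheres of different radii can be nested. Labourie \cite{L91} foliated hyperbolic ends by surfaces of higher genus and constant Gauss curvature, for which a maximum principle is available. Foliations by surfaces of constant mean curvature or constant $\sigma_k$-curvature have been built near a point \cite{Ye} and near infinity \cite{HY,MP,NT}, where the metric is a small perturbation of a model. To our knowledge, there has been no existence theorem for a global quasi-spherical foliation of a given metric without a symmetry or smallness assumption.

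\begin{THM}\label{Main}
Let $(M,g)$ be a simply connected AH $3$-manifold of negative sectional curvature. There are a compact set $\cK\subset M$ and a constant $C$ with the following properties.
\begin{itemize}
\item[(1)] For every $x_0\notin\cK$, the whole of $M\setminus\{x_0\}$ has a quasi-spherical foliation $\{\Sigma_r\}_{0<r<\infty}$ whose leaves shrink to $x_0$ as $r\to0$.
\item[(2)] Every round sphere which is not contained in $\cK$ is the first leaf of a quasi-spherical foliation of its entire exterior.
\end{itemize}
In both cases the leaves are strictly convex and $C^{-1}\le u\sqrt{1+r^2}\le C$.
\end{THM}

On any given compact set, the only hypothesis is the sign of the curvature. The set $\cK$ cannot be omitted from (2).

\begin{THM}\label{Obstruction}
There is a complete metric of negative sectional curvature on $\mathbb R^3$, hyperbolic outside a compact set, which contains a round sphere that is not a leaf of any foliation by round spheres, even of a neighborhood of that sphere.
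\end{THM}

The difficulty is the sign of the lapse. It solves an elliptic equation which in hyperbolic space is $(\Delta+2)f=2$, so there is no maximum principle, and in Theorem \ref{Obstruction} this equation has no positive solution. We avoid such spheres by placing the center far out. The leaves are then very large by the time they reach the region where $g$ is far from hyperbolic, and this region occupies a small fraction of each leaf. Its effect on the lapse is not small, but we can bound it above and below independently of the size of the leaf. Negative curvature is what keeps the leaves convex, and we make no claim about metrics with some positive curvature or about asymptotically flat metrics.

In Section 2 we prove the positivity theorem for the lapse equation (Theorem \ref{Pos}), a statement about elliptic equations on $S^2$. In Section 3 we show that it applies to every round sphere not contained in a fixed ball. Sections 4 and 5 contain the proofs of Theorems \ref{Main} and \ref{Obstruction}.

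\section{The Positivity Theorem}

In this section all norms and derivatives refer to $(S^2,\sigma)$. We identify symmetric endomorphisms with symmetric $2$-tensors, and write $\mathring B$ for the trace-free part of $B$. For a smooth positive definite $B$, set
\[
L\phi=\langle B,\nabla^2\phi+\phi\,\sigma\rangle,\qquad L^*f=\dv\dv(fB)+f\tr B .
\]
These operators are elliptic, formally adjoint to each other, and of index zero. Let $\cH$ be the three-dimensional space of first spherical harmonics. Since $\nabla^2\ell=-\ell\sigma$ for $\ell\in\cH$, we always have $\cH\subset\ker L$.

\begin{defi}
Let $\Lambda\ge1$ and $1<q<\infty$. We call $B$ $(\Lambda,q)$-admissible if, for some $\ep\in(0,1]$,
\begin{equation}\label{Adm}
\begin{aligned}
&\Lambda^{-1}I\le B\le\Lambda I,&&\|\dv B\|_{L^\infty}\le\Lambda\ep^{-1},\\
&\|\dv B\|_{L^2}\le\Lambda,&&\|\mathring B\|_{L^q}\le\Lambda\ep^{2/q}.
\end{aligned}
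\end{equation}
\end{defi}

The example to keep in mind differs from $I$ by a bounded amount on a disc of radius $\ep$. Throughout this section, constants depend only on $\Lambda$ and $q$, and never on $\ep$.

\begin{thm}[Positivity Theorem]\label{Pos}
There are $\delta>0$ and $C$ such that, if $B$ is $(\Lambda,q)$-admissible and $\|B-I\|_{L^2}\le\delta$, then $\ker L=\cH$ and there is a smooth function $f$ with
\[
L^*f=2,\qquad C^{-1}\le f\le C .
\]
\end{thm}

We will divide $f$ by a positive solution of the homogeneous equation without the zeroth order term, as in Bauman's theory of normalized adjoint solutions \cite{Bau}. The operator $\phi\mapsto\langle B,\nabla^2\phi\rangle$ has index zero. By the maximum principle, its kernel consists of the constants and its range contains no positive function. Hence the kernel of its adjoint is spanned by one function $m$, which does not change sign. By Harnack's inequality we may normalize it so that
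\begin{equation}\label{mdef}
\dv\dv(mB)=0,\qquad m>0,\qquad \int_{S^2}m=4\pi .
\end{equation}
Two-sided bounds for such solutions are known when the coefficients have Dini mean oscillation with a fixed modulus \cite{DEK}. Admissible tensors have no common modulus, so we argue directly.

\begin{lemma}\label{Key}
If $B$ is $(\Lambda,q)$-admissible, then $C^{-1}\le m\le C$ and $\|\nabla m\|_{L^2}\le C$.
\end{lemma}

\begin{proof}
Equation \eqref{mdef} reads $\dv(B\nabla m+m\dv B)=0$. Put $w=\log m$. Testing with $1/m$ gives $\int\langle B\nabla w+\dv B,\nabla w\rangle=0$, and therefore
\begin{equation}\label{Energy}
\|\nabla w\|_{L^2}\le\Lambda^2 .
\end{equation}
Since $|\dv B|\le\Lambda/\ep$, Harnack's inequality \cite[Theorem 8.20]{GT} gives
\begin{equation}\label{Harnack}
\max_Dm\le C\min_Dm\quad\text{for every closed disc $D$ of radius }\ep .
\end{equation}

Fix $y\in S^2$ and let $\theta$ be the distance from $y$. Denote by $[\,\cdot\,]_\theta$ the mean value over the circle at distance $\theta$, and by $e$ its unit tangent. Let
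\[
P(\theta)=[\,mB(\partial_\theta,\partial_\theta)\,]_\theta,\qquad T(\theta)=[\,mB(e,e)\,]_\theta .
\]
Testing \eqref{mdef} with a function $\phi(\theta)$ which is constant near each pole gives
\[
\int_0^\pi(\phi''P+\phi'T\cot\theta)\sin\theta\,d\theta=0.
\]
Thus $(P\sin\theta)'=T\cos\theta$, that is, $P'=(T-P)\cot\theta$. It follows that
\begin{equation}\label{ODE}
|(\log P)'|\le\frac{C}{\sin\theta}\,\frac{[\,m|\mathring B|\,]_\theta}{[\,m\,]_\theta}.
\end{equation}

Let $\omega(\theta)$ be the oscillation of $w$ on the circle. By the Cauchy--Schwarz inequality on each circle and \eqref{Energy},
\[
\int_0^\pi\frac{\omega^2}{\sin\theta}\,d\theta\le2\pi\|\nabla w\|_{L^2}^2\le C .
\]
If $\omega\le1$, the last quotient in \eqref{ODE} is at most $3[\,|\mathring B|\,]_\theta$. If $\omega>1$, it is at most $\sup|\mathring B|\le C\omega^2$. Hence, with $1/q+1/q'=1$, H\"older's inequality yields
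\begin{align*}
\int_\ep^{\pi-\ep}|(\log P)'|\,d\theta
&\le C+C\int_{\{\ep\le\theta\le\pi-\ep\}}\frac{|\mathring B|}{\sin^2\theta}\\
&\le C+C\,\ep^{2/q}\,\ep^{2/q'-2}\le C .
\end{align*}

Now $P(\theta)$ is comparable to $[m]_\theta$, and $P(\ep)$ is comparable to $m(y)$ by \eqref{Harnack}. So $[m]_\theta$ is comparable to $m(y)$ for $\ep\le\theta\le\pi-\ep$. Applying \eqref{Harnack} at $y$ and at its antipode extends this to all $\theta$. Integrating in $\theta$ and using $\int m=4\pi$, we obtain $C^{-1}\le m(y)\le C$. The gradient bound then follows from \eqref{Energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Pos}]
Let $W=mB$ and $Z=\dv W$. By Lemma \ref{Key}, $C^{-1}I\le W\le CI$. By \eqref{mdef}, $\dv Z=0$ and
\begin{equation}\label{Divide}
L^*(mv)=\dv(W\nabla v)+\langle Z,\nabla v\rangle+v\tr W .
\end{equation}

\smallskip
\noindent\textbf{1. Estimates which do not involve $Z$.} We claim that for all smooth $v$,
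\begin{equation}\label{DG}
\|\nabla v\|_{L^2}+\|v\|_{L^\infty}\le C\big(\|v\|_{L^2}+\|L^*(mv)\|_{L^2}\big).
\end{equation}
Put $F=L^*(mv)-v\tr W$. When \eqref{Divide} is multiplied by a Lipschitz function of $v$ and integrated, the term with $Z$ vanishes because $\dv Z=0$. Multiplying by $v$ gives the gradient bound.

Next multiply by $v_k=(v-k)^+$, where $k$ is at least a median $k_0$ of $v$, and let $\mu(k)$ be the area of $\{v>k\}$. Since $v_k$ vanishes on half of the sphere, Sobolev's inequality gives
\[
\|v_k\|_{L^8}^2\le C\|\nabla v_k\|_{L^2}^2\le C\|F\|_{L^2}\|v_k\|_{L^8}\,\mu(k)^{3/8}.
\]
So $\mu(l)\le\big(C\|F\|_{L^2}/(l-k)\big)^8\mu(k)^3$ for $l>k\ge k_0$. De Giorgi's iteration gives $\sup v\le k_0+C\|F\|_{L^2}$. The same argument applies to $-v$, and $|k_0|\le C\|v\|_{L^2}$. This proves \eqref{DG}.

\smallskip
\noindent\textbf{2. Invertibility for small $\delta$.} Let $B_j$ be any sequence of $(\Lambda,q)$-admissible tensors with $B_j\to I$ in $L^2$. By Lemma \ref{Key}, the functions $m_j$ are precompact in $L^2$. Every limit is weakly harmonic and has mean $1$. Hence $m_j\to1$ and $W_j\to I$ in $L^2$. In other words, $\|W-I\|_{L^2}$ tends to zero with $\delta$, uniformly among admissible tensors.

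We claim that, for small $\delta$,
\begin{equation}\label{Inv}
\|v\|_{L^2}\le C\|L^*(mv)\|_{L^2}\qquad\text{for all smooth }v\perp\cH .
\end{equation}
Otherwise there are $B_j$ as above and $v_j\perp\cH$ with $\|v_j\|_{L^2}=1$ and $L_j^*(m_jv_j)\to0$ in $L^2$. By \eqref{DG}, a subsequence converges in $L^2$ to some $v\perp\cH$ of norm $1$. For every smooth $\phi$,
\[
\int v\,(\Delta\phi+2\phi)=\lim_{j\to\infty}\int v_j\langle W_j,\nabla^2\phi+\phi\,\sigma\rangle=0 .
\]
So $v\in\cH$, which is a contradiction.

By \eqref{Inv}, $\dim\ker L^*\le3$. Since the index is zero and $\cH\subset\ker L$, both kernels have dimension $3$. Thus $\ker L=\cH$, and $v\mapsto L^*(mv)$ is a bijection of the space of smooth functions orthogonal to $\cH$.

\smallskip
\noindent\textbf{3. The positive solution.} The function $2-L^*m=2-\tr W$ is orthogonal to $\cH$. Let $v\perp\cH$ solve $L^*(mv)=2-\tr W$. By \eqref{DG} and \eqref{Inv},
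\[
\|v\|_{L^\infty}\le C\|W-I\|_{L^2}\le\tfrac12
\]
if $\delta$ is small. Then $f=m(1+v)$ solves $L^*f=2$, and Lemma \ref{Key} gives the bounds on $f$.
\end{proof}

\section{Properties of Round Spheres}

In this section and the next, $(M,g)$ satisfies the hypotheses of Theorem \ref{Main}, and constants depend only on $(M,g,o)$. Note that $C^{-1}g\le G\le Cg$.

Let $\Sigma$ be a round sphere of radius $r$, with induced metric $\gamma$, outward unit normal $\nu$, shape operator $A=\nabla\nu$ and mean curvature $H=\tr A$. The Gauss and Codazzi equations are
\begin{equation}\label{GC}
\det A=r^{-2}+G(\nu,\nu),\qquad \dv_\gamma A-dH=G(\nu,\cdot)|_{T\Sigma}.
\end{equation}
In particular $\det A>0$. By a theorem of Alexander \cite{Al}, a closed connected immersed surface with definite second fundamental form in a Cartan--Hadamard manifold is embedded and bounds a convex body. We denote by $\Omega$ the body bounded by $\Sigma$. Then $A>0$.

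Write $r=\sinh s$, and set
\begin{equation}\label{Bdef}
\lambda=\coth s,\qquad \ep=\frac1{\cosh s},\qquad \sigma=r^{-2}\gamma,\qquad B=\lambda^{-1}(HI-A).
\end{equation}
Let $L$ and $L^*$ be the operators of Section 2 on $(\Sigma,\sigma)$. For a geodesic sphere in hyperbolic space, $B=I$.

A normal variation with speed $f$ changes $\gamma$ at the rate $2fA$. By the variation formula for scalar curvature, the Gauss curvature $K$ changes at the rate
\begin{equation}\label{Lin}
\dot K=-\dv_\gamma\dv_\gamma\big(f(H\gamma-A)\big)-KHf=-\lambda r^{-2}L^*f .
\end{equation}
Since $\frac{d}{ds}r^{-2}=-2\lambda r^{-2}$, the normal speed of a family of round spheres satisfies the \emph{lapse equation}
\begin{equation}\label{Lapse}
L^*f=2\dot s .
\end{equation}

\begin{lemma}\label{Area}
\begin{itemize}
\item[(1)] If $U$ is an open geodesic ball and $\Omega\cap\overline U$ lies in a compact Lipschitz domain $D$, then $|\Sigma\cap U|\le|\partial D|$.
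\item[(2)] If $p\tau>2$, then $\int_\Sigma e^{-p\tau\varrho}\,d\mu_\gamma\le C_p$ for every round sphere $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
The nearest point projection onto the convex set $\Omega\cap\overline U$ does not increase distances. The outward normal ray from $x\in\Sigma\cap U$ meets $\partial D$ at a point which projects to $x$. This proves (1).

Along a geodesic from $o$, let $2+z(t)$ be the mean curvature of $\{\varrho=t\}$. The Riccati equation and \eqref{AH} give $z'\le-2z+Ce^{-\tau t}$, so $z^+$ is integrable on $[1,\infty)$, uniformly in the geodesic. Hence $|\{\varrho=t\}|\le Ce^{2t}$. By (1), $|\Sigma\cap\{\varrho<t\}|\le Ce^{2t}$, and (2) follows.
\end{proof}

We need a bound on $A$ which does not deteriorate as $r\to\infty$. We derive it from the following theorem. The \emph{Gauss lift} of a surface is the immersion into the unit tangent bundle given by its normal.

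\begin{thm}[Labourie \cite{L97}; see also {\cite[\S1.1 and Theorem 3.3.3]{Sm}}]\label{Lab}
Let $(M_j,g_j,x_j)$ be complete $3$-manifolds converging smoothly, in the pointed sense, to $(M_\infty,g_\infty,x_\infty)$. Let $\kappa_j$ be positive functions on their unit tangent bundles converging smoothly to a positive function. Let $\Sigma_j\ni x_j$ be closed surfaces with $A>0$ and $\det A=\kappa_j(\nu)$. Then a subsequence of the Gauss lifts converges smoothly, in the pointed sense, to a complete immersed surface. The limit is either the Gauss lift of an immersed surface in $M_\infty$, or a covering of the unit normal bundle of a complete geodesic.
\end{thm}

\begin{lemma}\label{Curv}
Every round sphere satisfies $|\nabla^kA|_\gamma\le C_k\lambda^{k+1}$ for all $k\ge0$, and $A\ge C^{-1}\lambda I$.
\end{lemma}

\begin{proof}
Suppose that the first bound fails for some $k$, along round spheres $\Sigma_j$ and points $x_j\in\Sigma_j$. Let $g_j=\lambda_j^2g$, written in normal coordinates at $x_j$. Since $\lambda_j\ge1$, \eqref{AH} shows that a subsequence converges smoothly to a Cartan--Hadamard metric on $\mathbb R^3$.

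By \eqref{GC}, the extrinsic curvature of $\Sigma_j$ in $g_j$ is prescribed by the function $(r_j^{-2}+G(v,v))/(r_j^{-2}+1)$, where $v$ is the normal scaled to have $g$-length one. These functions lie between two positive constants and have bounded derivatives of all orders. So Theorem \ref{Lab} applies to a subsequence. If the limit is a Gauss lift, then $\lambda_j^{-k-1}|\nabla^kA_j|(x_j)$ converges, contrary to our choice.

Otherwise the limit covers the unit normal bundle of a line $\Gamma$ through the origin. Every unit vector $v\perp\Gamma$ at the origin is then a limit of normals $\nu_j(y_j)$ with $y_j\to0$. By convexity,
\[
\langle\exp_{y_j}^{-1}z,\nu_j(y_j)\rangle\le0\qquad\text{for all }z\in\Omega_j.
\]
Hence every limit of points of $\Omega_j$ satisfies $\langle z,v\rangle\le0$ for all such $v$, and so lies on $\Gamma$. Let $U$ be the $g_j$-ball of radius $2$ about $x_j$. We have shown that $\Omega_j\cap\overline U$ lies in a solid coordinate cylinder of length $4$ whose radius tends to zero. By Lemma \ref{Area}(1), the $g_j$-area of $\Sigma_j\cap U$ tends to zero.

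On the other hand, $\Sigma_j$ is a round sphere of radius $\cosh s_j\ge1$ in $g_j$. Its intrinsic unit disc about $x_j$ lies in $U$ and has area at least $2\pi(1-\cos1)$. This contradiction proves the upper bounds. The lower bound follows because $\det A\ge C^{-1}\lambda^2$.
\end{proof}

\begin{prop}\label{Admissible}
There are $\Lambda$ and $q>2$ such that, for every round sphere $\Sigma$, the tensor $B$ in \eqref{Bdef} is $(\Lambda,q)$-admissible. Moreover, if $t=\max_\Sigma\varrho\ge2\pi$, then $\|B-I\|_{L^2}\le Ct^{-2/q}$.
\end{prop}

\begin{proof}
All norms in this proof refer to $\sigma$. The first condition in \eqref{Adm} follows from Lemma \ref{Curv}.

\smallskip
\noindent\textbf{1. The Gauss and Codazzi equations.} Let $E=re^{-\tau\varrho}$. By \eqref{GC},
\[
\dv B=-\lambda^{-1}(G-g)(\nu,\cdot),\qquad \det B=1+\lambda^{-2}(G-g)(\nu,\nu).
\]
The $\sigma$-norm of a $1$-form is $r$ times its $\gamma$-norm. So \eqref{AH} and $|A|\le C\lambda$ give
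\begin{equation}\label{Err}
|\dv B|+|d\det B|\le CE,\qquad |\det B-1|\le Ce^{-\tau\varrho}.
\end{equation}
Clearly $E\le\ep^{-1}$. We also have
\begin{equation}\label{ELp}
\|E\|_{L^p}\le C_p\,\ep^{2/p-1}\qquad\text{if }\max(1,2/\tau)<p\le2 .
\end{equation}
This is trivial for $r\le1$. For $r\ge1$ it follows from Lemma \ref{Area}(2), because
\[
\|E\|_{L^p}^p=r^{p-2}\int_\Sigma e^{-p\tau\varrho}d\mu_\gamma.
\]
This proves the two conditions on $\dv B$ in \eqref{Adm}.

\smallskip
\noindent\textbf{2. The trace-free part.} Write $B=bI+Q$ with $Q=\mathring B$. The eigenvalues of $B$ are $b\pm|Q|/\sqrt2$, so $|Q|\le\sqrt2\,kb$ for a uniform constant $k<1$. Differentiating $b^2=\det B+\frac12|Q|^2$ and using $\dv Q=\dv B-db$, we find
\begin{equation}\label{Beltrami}
|\dv Q|\le\frac k{\sqrt2}\,|\nabla Q|+CE .
\end{equation}

We treat \eqref{Beltrami} by Bojarski's argument for the Beltrami equation \cite{Bo}. Trace-free symmetric tensors on the unit sphere satisfy the identity
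\[
\int|\nabla Q|^2+2|Q|^2=2\int|\dv Q|^2 .
\]
In particular the elliptic operator $\dv$ is injective on them. For a $1$-form $\alpha$, let $Q_\alpha$ be the trace-free symmetric tensor whose divergence is the orthogonal projection of $\alpha$ onto the range of this operator, and put $S\alpha=\nabla Q_\alpha$.

By elliptic theory $S$ is bounded on $L^p$ for $1<p<\infty$, and by the identity its norm on $L^2$ is at most $\sqrt2$. By the Riesz--Thorin theorem we can fix $p$ with $\max(1,2/\tau)<p<2$ such that $k\|S\|_{L^p\to L^p}<\sqrt2$. Since $\nabla Q=S(\dv Q)$, inequality \eqref{Beltrami} gives $\|\nabla Q\|_{L^p}\le C\|E\|_{L^p}$.

Let $q=2p/(2-p)$. There is no nonzero parallel trace-free symmetric tensor on $S^2$, so the Sobolev inequality and \eqref{ELp} give
\begin{equation}\label{Qq}
\|Q\|_{L^q}\le C\|E\|_{L^p}\le C\ep^{2/q}.
\end{equation}
This is the last condition in \eqref{Adm}.

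\smallskip
\noindent\textbf{3. Smallness.} Since $|b-1|\le|b^2-1|$ and $Q$ is bounded, \eqref{Err} and \eqref{Qq} imply
\[
\|B-I\|_{L^2}\le C\|E\|_{L^p}+C\|e^{-\tau\varrho}\|_{L^2}.
\]
If $r\ge t/2\pi$, then by \eqref{ELp} the right side is at most $Cr^{-2/q}+Cr^{-1}\le Ct^{-2/q}$. If $r\le t/2\pi$, then $\varrho\ge t/2$ on $\Sigma$, because the diameter of $\Sigma$ is at most $\pi r$. In this case the right side is at most $Cte^{-\tau t/2}\le Ct^{-2/q}$.
\end{proof}

\section{The Quasi-Spherical Foliation}

We first describe the round spheres near a given one. For general convex spheres, local solvability of the embedding problem is due to Li and Wang \cite{LW}. In our case there is a short proof. We solve the equation modulo $\cH$, and the remaining three equations follow from the identity of Kazdan and Warner \cite{KW} and Bourguignon and Ezin \cite{BE}. It states that
\begin{equation}\label{KW}
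\int X(K)\,d\mu=0
\end{equation}
for every metric on $S^2$ and each of its conformal Killing fields $X$.

\begin{lemma}\label{Local}
Let $\Sigma$ be a round sphere with $A>0$ and $\ker L=\cH$ in any smooth $3$-manifold. Then the round spheres near $\Sigma$ form a smooth four-dimensional family, whose tangent space at $\Sigma$ is $\{(f,\dot s):L^*f=2\dot s\}$. This family depends smoothly on parameters in the ambient metric.
\end{lemma}

\begin{proof}
Let $\gamma_h$ be the induced metric of the normal graph of $h$ over $\Sigma$, and let $K(h)$ be its Gauss curvature. By the Gauss equation, $K$ is a smooth second order operator from a neighborhood of $0$ in $C^{2,\alpha}$ to $C^{0,\alpha}$. Its linearization is \eqref{Lin}, which has range $\cH^\perp$ and a three-dimensional kernel. Fix a closed complement $Y$ of this kernel. The implicit function theorem gives, for $\xi\in\ker L^*$ small and $s'$ near $s$, a unique small pair $(h',\ell)\in Y\times\cH$ with
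\[
K(\xi+h')=(\sinh s')^{-2}+\ell .
\]
By elliptic regularity, $h=\xi+h'$ is smooth and depends smoothly, in every $C^k$, on $(\xi,s')$ and on any further parameters.

It remains to show that $\ell=0$. The conformal Killing operator is elliptic and has a six-dimensional kernel for every metric on $S^2$. Its kernel therefore depends continuously on the metric. Since $\nabla\ell$ is conformal Killing for $\sigma$, the metric $\gamma_h$ has a conformal Killing field $X$ with $|X-\nabla\ell|\le o(1)\|\ell\|$. Here $o(1)$ tends to zero as the parameters approach their initial values. Then \eqref{KW} gives
\[
0=\int X(\ell)\,d\mu_{\gamma_h}\ge(c-o(1))\|\ell\|^2
\]
with $c>0$, so $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Proposition \ref{Admissible} there is $t_0$ such that Theorem \ref{Pos} applies to every round sphere with $\max_\Sigma\varrho>t_0$. Let $\cK=\{\varrho\le t_0\}$, and let $\cM$ be the set of round spheres not contained in $\cK$, with the smooth topology. By Lemma \ref{Local}, $\cM$ is a smooth four-dimensional manifold.

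\smallskip
\noindent\textbf{1. A vector field on $\cM$.} By Theorem \ref{Pos} there is $c\in(0,\frac12)$ such that, at every point of $\cM$, some tangent vector $(f,\dot s)$ satisfies
\begin{equation}\label{Cone}
\dot s=1,\qquad c<f<c^{-1}.
\end{equation}
These conditions are convex, and they are open within the affine subbundle $\{\dot s=1\}$ of $T\cM$. A partition of unity therefore gives a smooth vector field $V$ on $\cM$ satisfying \eqref{Cone}. We may also prescribe $V$ to be the velocity of a given compact arc in $\cM$, provided that this velocity satisfies \eqref{Cone}.

\smallskip
\noindent\textbf{2. The exterior of a round sphere.} Let $\Sigma(s)$, $s_0\le s<s_*$, be a maximal forward integral curve of $V$, and let $\Omega(s)$ be the enclosed bodies. Since $f>0$, the bodies increase strictly, and the spheres foliate the region that they sweep out. The function $\varrho$ is convex, so $\max_{\Sigma(s)}\varrho=\max_{\Omega(s)}\varrho$. This quantity is nondecreasing in $s$.

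Suppose that $s_*<\infty$. The bodies contain $\Omega(s_0)$ and have diameter at most $\pi\sinh s_*$, so they stay in a compact set. By Lemma \ref{Curv}, isometric parametrizations of $\Sigma(s_j)$ converge smoothly along some sequence $s_j\to s_*$. The limit is an isometric immersion of a round sphere, and it is an embedding by \eqref{GC} and Alexander's theorem. On it we have $\max\varrho\ge\max_{\Sigma(s_0)}\varrho>t_0$, so it belongs to $\cM$. But a maximal integral curve has no limit point as its parameter tends to a finite endpoint. Hence $s_*=\infty$.

On the foliated region $|\nabla s|=1/f\le1/c$. So $\Omega(s)$ contains the $c(s-s_0)$-neighborhood of $\Omega(s_0)$, and the leaves fill the whole exterior of $\Sigma(s_0)$. This proves (2).

\smallskip
\noindent\textbf{3. The center.} Let $x_0\notin\cK$, and let $g_{ij}$ be the metric in normal coordinates at $x_0$. The metrics $g^{(r)}_{ij}(x)=g_{ij}(rx)$ on $\{|x|<2\}$ are smooth in $r$ near $0$, and $g^{(r)}_{ij}=\delta_{ij}+O(r^2)$. For the Euclidean unit sphere, $L$ is a positive multiple of $\Delta+2$, so Lemma \ref{Local} applies. Taking $\xi=0$ and $s'=s$ in its proof, we obtain round spheres of radius $1$ for $g^{(r)}$. They are radial graphs of functions $1+h_r$, where $h_r$ is smooth in $r$ and $h_r=O(r^2)$ in every $C^k$. Hence the surfaces
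\[
\{\exp_{x_0}\big(r(1+h_r(y))\,y\big):y\in S^2\}
\]
are round spheres of radius $r$ in $(M,g)$. For small $r>0$ they foliate a punctured neighborhood of $x_0$, with normal speed $1+O(r^2)$.

For $0<s\le s_1$ with $s_1$ small, these spheres form a curve in $\cM$ whose velocity satisfies \eqref{Cone}. Choose $V$ equal to this velocity for $s_1/2\le s\le s_1$, and continue the curve by Step 2. This gives a smooth foliation of $M\setminus\{x_0\}$ and proves (1).

Finally, $u\,dr=f\,ds$, so $u\sqrt{1+r^2}=f$. The bounds on $u$ follow from \eqref{Cone}.
\end{proof}

\begin{Remark}
The foliation is not unique. The vector field $V$ can be changed by any sufficiently small element of $\ker L^*$, which amounts to three free functions of $r$. In hyperbolic space these functions describe the motion of the centers of the leaves.
\end{Remark}

\section{A Round Sphere Which Is Not a Leaf}

The obstruction comes from duality. Suppose that a round sphere $\Sigma$ with $A>0$ carries a function $\phi$ with
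\begin{equation}\label{Dual}
L\phi>0,\qquad\int\phi<0 .
\end{equation}
If $\Sigma$ were a leaf of a foliation by round spheres, the outward normal speed would satisfy $f>0$. The area would increase, so $\dot s>0$. By \eqref{Lapse},
\[
0<\int fL\phi=2\dot s\int\phi<0,
\]
which is impossible. It therefore suffices to realize \eqref{Dual}.

\begin{proof}[Proof of Theorem \ref{Obstruction}]
\quad

\noindent\textbf{1. The test function.} In polar coordinates $(\theta,\varphi)$ on $S^2$, let
\[
h=\big(\cos^2\theta+\tfrac1{25}\sin^2\theta\big)^{1/2},\qquad \phi=\tfrac25-h .
\]
Thus $h$ is the support function of a prolate ellipsoid. Since $h\ge|\cos\theta|$, the mean of $\phi$ is at most $\frac25-\frac12<0$. The eigenvalues of $\nabla^2\phi+\phi\sigma$ in the directions $\partial_\theta$ and $\partial_\varphi$ are
\[
R_1=\frac25-\frac1{25h^3}>-5,\qquad R_2=\frac25-\frac1{25h}\ge\frac15 .
\]
Near the poles $R_1>0$. Choose a smooth function $\chi(\theta)$ with values in $[0,1]$ which vanishes near the poles and equals $1$ wherever $R_1\le0$.

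\smallskip
\noindent\textbf{2. A collar.} Choose smooth positive functions $a_1,a_2$ on $[-1,1]$ with $a_i'>0$ and $a_i''>0$, which agree near both endpoints and satisfy
\[
a_1(0)=a_2(0)=1,\qquad a_1'(0)=\tfrac12,\qquad a_2'(0)=\tfrac1{100}.
\]
This is possible by convex interpolation. One can take the common value $\frac{199}{200}$ and slope $\frac1{400}$ at $-1$, and the common value $2$ and slope $2$ at $1$. Put $a=\chi a_1+(1-\chi)a_2$. On $[-1/N,1/N]\times S^2$ consider the smooth metric
\[
g=dt^2+a(Nt,\theta)^2d\theta^2+a_2(Nt)^2\sin^2\theta\,d\varphi^2 .
\]
In the natural orthonormal frame, its Einstein tensor is
\[
G=N^2\operatorname{diag}\Big(\frac{a'a_2'}{a\,a_2},\ \frac{a_2''}{a_2},\ \frac{a''}{a}\Big)+O(N),
\]
where primes denote derivatives in the first variable. Fix $N>400$ so large that $G>0$.

The surface $\Sigma=\{t=0\}$ is a round sphere of radius $1$, with principal curvatures $k_1=Na'(0,\theta)$ and $k_2=Na_2'(0)$. By \eqref{Bdef},
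\[
\lambda L\phi=k_2R_1+k_1R_2 .
\]
This is positive where $R_1>0$. Elsewhere $k_1=50k_2$, so it is at least $5k_2$. Thus \eqref{Dual} holds.

\smallskip
\noindent\textbf{3. Completing the metric.} Near both ends of the collar, $g=dt^2+w(t)^2\sigma$ with $w'>1$ and $w''>0$. For a warped product, these two inequalities say that the sectional curvature is negative.

We extend $w$ by convex interpolation, preserving both inequalities. On the left, $w$ becomes $\sinh(t-t_-)$ near a suitable endpoint $t_-$. On the right, it becomes a translate of $\sinh t$ for large $t$. In each case we choose the length of the interpolating interval so that the slope of the chord lies strictly between the two end slopes. The result is a complete metric of negative sectional curvature on $\mathbb R^3$ which is hyperbolic outside a compact set and contains $\Sigma$.
\end{proof}

\end{document}
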